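\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\allowdisplaybreaks[2]
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ER}{\mathbb{R}}
\newcommand{\EC}{\mathbb{C}}
\newcommand{\ED}{\mathbb{D}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\iu}{\sqrt{-1}}
\newcommand{\ddbar}{\partial\overline\partial}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\SO}{$(S,\omega_0)$}

\title{The Optimal Regularity of Geodesics between Convex K\"ahler Potentials on Complex Affine Manifolds}
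\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Hu proved that, on a compact flat K\"ahler manifold, the $C^{1,1}$ geodesic between two strictly \SO-convex potentials stays convex and non-degenerate. Under the same hypothesis, we show that the geodesic is of class $C^r$ for every $r<2\pi/(\theta_0+\theta_1)$, where $\theta_0,\theta_1<\pi/2$ are angles determined by the Hessians of the endpoints. In particular, it is always a classical $C^{2,\alpha}$ solution. We also show that the exponent cannot be increased.
\end{abstract}

\section{Introduction}

This paper is concerned with two questions about geodesics in the space of K\"ahler potentials. First, a geodesic with smooth endpoints is in general only $C^{1,1}$. Is there a condition on the endpoints, involving neither smallness nor symmetry, which makes it a classical solution? Second, even very short geodesics may fail to be $C^\infty$. What determines the number of derivatives they have?

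We answer both questions for the \SO-convex potentials of Hu \cite{HuConvex}. The condition that he used to keep the metrics non-degenerate turns out to force $C^{2,\alpha}$ regularity, and the best exponent is given by an explicit formula.

Section \ref{sec:background} recalls the problem and earlier work, and section \ref{sec:results} states our theorems. Section \ref{sec:structure} outlines the proofs and the origin of the methods, and section \ref{sec:convention} fixes conventions.

\subsection{Background}\label{sec:background}

Let $(V,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and let
\[
\MH=\{\varphi\in C^\infty(V)\mid \omega_0+\iu\ddbar\varphi>0\}.
\]
Geodesics for the metric of Mabuchi, Semmes and Donaldson \cite{Mabuchi,Semmes,DonSym} satisfy
\begin{equation}\label{eq:geodesic}
\Phi_{tt}=\Phi_{t\alpha}\,g^{\alpha\overline\beta}\,\Phi_{t\overline\beta}\qquad\text{on }[0,1]\times V,
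\end{equation}
where $g$ is the metric of $\omega_0+\iu\ddbar\Phi(t,\ast)$. This is a case of the following problem, in which $\Omega_0$ is the pull-back of $\omega_0$ to the product.

\begin{problem}[Dirichlet Problem on a Product Space]\label{prob:product}
Let $\MR\subset\EC$ be a bounded domain with smooth boundary, and let $F\in C^\infty(\partial\MR\times V)$ satisfy $F(\tau,\ast)\in\MH$ for all $\tau$. Find an $\Omega_0$-plurisubharmonic function $\Phi\in C^0(\overline\MR\times V)$ with
\[
(\Omega_0+\iu\ddbar\Phi)^{n+1}=0\ \text{ in }\MR\times V,\qquad \Phi=F\ \text{ on }\partial\MR\times V.
\]
\end{problem}

\begin{remark}\label{rem:annulus}
Take $\MR=\{1<|\tau|<e\}$, with $F=\varphi_0$ on the inner circle and $F=\varphi_1$ on the outer one. Pull the solution back, by the exponential map, to the strip
\[
\MS=\{\tau=t+\iu s\mid 0\le t\le1\}.
\]
The result is independent of $s$, and $\varphi_t=\Phi(t,\ast)$ is called the geodesic from $\varphi_0$ to $\varphi_1$.
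\end{remark}

Problem \ref{prob:product} has a unique solution, and it is $C^{1,1}$ \cite{Chen,CTW}. By the comparison principle, it is the largest $\Omega_0$-plurisubharmonic function whose upper limits at the boundary do not exceed $F$. Geodesics need not be $C^2$ \cite{LV,DL}. Moreover, Xiao and Yao \cite{XY} recently found, on every compact K\"ahler manifold, geodesics with smooth endpoints along which the metric degenerates.

Apart from situations with symmetry, the higher regularity results known to us are perturbative. When $\MR$ is a disc, Donaldson \cite{DonDisc} proved that smooth non-degenerate solvability is an open condition on $F$, and Yao \cite{Yao} obtained local regularity for locally small data. For geodesics, Chen, Feldman and Hu \cite{CFH} proved $C^{k-J}$ regularity when $k>4$, $J>0$ is small, and the endpoints are sufficiently small in $C^k$. They asked whether every non-degenerate $C^{1,1}$ geodesic with smooth endpoints is $C^2$. Hu showed that $C^2$ smallness gives non-degeneracy \cite{HuLower}, and that no smallness condition gives $C^\infty$ regularity, even on a flat torus \cite{HuObstacle}.

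Two works are closest to ours. On a complex affine manifold, Hu \cite[Theorems 1.1 and 1.2]{HuConvex} proved that if the boundary values are \SO-convex of modulus $>\mu>0$, then every $\Phi(\tau,\ast)$ is \SO-convex of modulus $\ge\mu$. Consequently $\omega_0+\iu\ddbar\Phi(\tau,\ast)\ge\mu\omega_0$ in the weak sense. On the product of a disc with $\EC^n$, Berndtsson, Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR} described the solution with fiberwise convex boundary values by extremal holomorphic discs. These results do not give continuity of the second derivatives.

\subsection{Notation, Constructions and Main Results}\label{sec:results}

From now on, $V$ is a compact connected complex affine manifold and $\omega_0$ has constant coefficients in the affine charts. Then $\omega_0$ is flat and complete. So $V=\EC^n/\MG$ and $\omega_0=\iu\ddbar|z|^2$, where $\MG$ is a group of unitary affine maps. By Bieberbach's theorem, the translations in $\MG$ form a lattice $\Lambda$ of rank $2n$.

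Functions on $V$ are regarded as $\MG$-invariant functions on $\EC^n$. A constant section $S$ of $T^\ast_{2,0}(V)$ is regarded as a symmetric matrix, invariant under the linear parts of $\MG$. We put
\[
Q_S(z)=|z|^2+\Ree(S_{\alpha\beta}z^\alpha z^\beta).
\]

\begin{definition}[\SO-Convexity, after \cite{HuConvex}]
A function $\varphi\in C^0(V)$ is \SO-convex of modulus $\ge\mu$ if $\varphi+Q_S-\mu|z|^2$ is convex on $\EC^n$. A function $\varphi\in C^2(V)$ is strictly \SO-convex if this holds for some $\mu>0$.
\end{definition}

For $u=\varphi+Q_S$ and $\xi\in\EC^n\setminus\{0\}$, consider the complex number
\begin{equation}\label{eq:form}
u_{\alpha\overline\beta}\xi^\alpha\overline{\xi^\beta}+u_{\alpha\beta}\xi^\alpha\xi^\beta .
\end{equation}
Its real part is $\frac12D^2u(\xi,\xi)$. Thus strict convexity says that it lies in the right half plane. We measure how far it turns from the real axis.

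\begin{definition}[Angle of Convexity]
For a strictly \SO-convex function $\varphi$, the angle $\angle_S(\varphi)\in[0,\pi/2)$ is the maximum, over all $z$ and $\xi\neq0$, of the absolute value of the argument of \eqref{eq:form}.
\end{definition}

Multiplying $\xi$ by unimodular numbers shows that
\[
\sin\angle_S(\varphi)=\max_{z,\,\xi\ne0}\frac{|u_{\alpha\beta}\xi^\alpha\xi^\beta|}{u_{\alpha\overline\beta}\xi^\alpha\overline{\xi^\beta}}.
\]
In the theorems below, a fraction with zero denominator means $+\infty$.

\begin{theorem}[Regularity of Geodesics]\label{thm:geodesic}
For $j=0,1$, let $\varphi_j\in\MH$ be \SO-convex of modulus $\ge\mu_j>0$, and put $\theta_j=\angle_S(\varphi_j)$. Then the geodesic from $\varphi_0$ to $\varphi_1$ satisfies
\[
\Phi\in C^r([0,1]\times V)\qquad\text{for every }\ r<\frac{2\pi}{\theta_0+\theta_1},
\]
and $\varphi_t$ is \SO-convex of modulus $\ge\mu_0^{1-t}\mu_1^t$. In particular, $\Phi\in C^{2,\alpha}$ for some $\alpha>0$, and both \eqref{eq:geodesic} and the inequality $\omega_0+\iu\ddbar\varphi_t\ge\mu_0^{1-t}\mu_1^t\,\omega_0$ hold at every point.
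\end{theorem}

By Remark \ref{rem:annulus}, this is contained in the next theorem, where $S$ is also allowed to vary.

\begin{theorem}[Regularity on Product Spaces]\label{thm:product}
Let $\gamma_0,\dots,\gamma_m$ be the components of $\partial\MR$. Let $S(\tau)$ be a family of constant sections of $T^\ast_{2,0}(V)$, smooth on $\overline\MR$ and holomorphic in $\MR$. Suppose that $F\in C^\infty(\partial\MR\times V)$ and that $F(\tau,\ast)$ is $(S(\tau),\omega_0)$-convex of modulus $\ge\mu(\tau)$, where $\mu$ is positive and continuous on $\partial\MR$. Put
\[
\theta_j=\max_{\tau\in\gamma_j}\angle_{S(\tau)}(F(\tau,\ast)),\qquad
r_\ast=\begin{cases}+\infty,&m=0,\\ 2\pi/(\theta_0+\theta_1),&m=1,\\ \pi/\max_j\theta_j,&m\ge2.\end{cases}
\]
Then $r_\ast>2$, and the solution of Problem \ref{prob:product} has the following properties.
\begin{itemize}
\item[(a)] $\Phi(\tau,\ast)$ is $(S(\tau),\omega_0)$-convex of modulus $\ge\widehat\mu(\tau)$, where $\log\widehat\mu$ is the harmonic extension of $\log\mu$.
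\item[(b)] $\Phi\in C^r(\overline\MR\times V)$ for every $r<r_\ast$.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality of the Exponent]\label{thm:sharp}
Let $\theta_0,\theta_1\in[0,\pi/2)$ be not both zero, and let $r>2\pi/(\theta_0+\theta_1)$. On every $V$ as above, there are strictly $(0,\omega_0)$-convex $\varphi_0,\varphi_1\in\MH$ with $\angle_0(\varphi_j)\le\theta_j$, such that $\varphi_t\notin C^r(V)$ for every $t\in(0,1)$.
\end{theorem}

For constant $S$ and $\mu$, part (a) is the main theorem of \cite{HuConvex}. The refinement stated here comes readily from the method of \cite{BCKR}. The new content is part (b), together with Theorem \ref{thm:sharp}. We make no claim about $r=r_\ast$, or about optimality when $m\ge2$.

\begin{remark}
The geodesic from $0$ to any strictly $(0,\omega_0)$-convex potential is $C^{4,\alpha}$, because $\theta_0=0$. Also, if the real Hessians of $\varphi_0,\varphi_1$ have operator norm at most $2\kappa<2$, then $\angle_0(\varphi_j)\le\arcsin\kappa$, and the geodesic is $C^r$ for $r<\pi/\arcsin\kappa$. So, on flat manifolds, an explicit $C^2$ bound gives any prescribed finite regularity.
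\end{remark}

\subsection{Structure of the Paper}\label{sec:structure}

In section \ref{sec:leaves}, we pass to the universal covers and describe $\Phi$ by holomorphic discs, called leaves. The boundary value problem for the leaves goes back to Lempert, Semmes and Donaldson \cite{Lempert,Semmes,DonDisc}. Its variational treatment is that of \cite{BCKR}; we include the short proofs needed in our setting.

In section \ref{sec:apriori}, we estimate solutions of the linearized problem. The product of the two components of a solution is holomorphic and, up to an error, its boundary values lie in a sector. This is analogous to the theory of Toeplitz operators with sectorial symbols \cite{BS}. The $L^p$ estimate uses the method of Pichorides \cite{Pichorides}.

In section \ref{sec:dependence}, we expand a leaf in powers of the displacement of its base point. On the strip, the linearized problem can be solved at every exponential growth rate between $\lambda=(\theta_0+\theta_1)/2$ and $\pi-\lambda$, and each order of the expansion adds about $\lambda$ to the rate. This allows any order below $(\pi-\lambda)/\lambda$, much as a spectral gap governs the smoothness of an invariant manifold \cite{HPS}.

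In section \ref{sec:regularity}, we show that $\Phi$ has one more derivative than the family of leaves, and prove Theorem \ref{thm:product}. In section \ref{sec:sharp}, we prove Theorem \ref{thm:sharp}. Two elementary lemmas are kept for the appendix.

\subsection{Conventions for Function Spaces}\label{sec:convention}

For $a,b\in\EC^n$, we write $a\cdot b=\sum a^\alpha b^\alpha$, without conjugation. For non-integer $r$, $C^r$ means $C^{\lfloor r\rfloor,\,r-\lfloor r\rfloor}$. We denote the unit disc by $\ED$, the normalized length on $\partial\ED$ by $\sigma$, and the Poisson integral by $P[\,\cdot\,]$.

The Hardy space $H^p$ consists of $\EC^n$-valued functions, identified with their boundary values, and $H^p_0$ is the subspace of those vanishing at $0$. We use the following standard facts \cite{Duren}. The space $H^p$ is invariant under automorphisms of $\ED$. For $p\ge1$, an $H^p$ function is the Poisson integral of its boundary values, and its radial maximal function is in $L^p$. For $1<p<\infty$, we have $L^p=H^p\oplus\overline{H^p_0}$. Finally, by Fourier series, a function $\eta\in L^2$ satisfies
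\begin{equation}\label{eq:annihilator}
\eta\in H^2\iff \Ree\int\eta\cdot\phi\,d\sigma=0\ \text{ for all }\phi\in H^2_0 .
\end{equation}

\section{Equations for the Leaves}\label{sec:leaves}

In sections \ref{sec:leaves}--\ref{sec:regularity}, the hypotheses of Theorem \ref{thm:product} are in force. We lift the problem in section \ref{sec:lift} and represent its solution in section \ref{sec:formula}.

\subsection{Lifting to the Universal Cover}\label{sec:lift}

Let $\Pi:\ED\to\MR$ be the universal covering. Since $\MR$ is bounded by finitely many smooth curves, there is an open set $\Gamma\subset\partial\ED$ of full measure such that $\Pi$ extends to a covering $\ED\cup\Gamma\to\overline\MR$, which is a local diffeomorphism up to the boundary. (See \cite{Fisher} for analytic boundaries. The smooth case reduces to this one by a conformal map.) If $m=0$, then $\Gamma=\partial\ED$.

We keep the names $S,\mu,\widehat\mu$ for the lifted functions. Put $Q(\zeta,z)=Q_{S(\zeta)}(z)$ and
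\[
U(\zeta,z)=\Phi(\Pi\zeta,z)+Q(\zeta,z),\qquad u=U|_{\Gamma\times\EC^n},\qquad N=(u_{z^1},\dots,u_{z^n}).
\]
Since $S$ is holomorphic, $\iu\ddbar Q=\Omega_0$ on $\ED\times\EC^n$. So $U$ is plurisubharmonic. The map $N-\overline z-Sz$ is lifted from the compact manifold $\partial\MR\times\EC^n/\Lambda$. Hence $|N|\le C(1+|z|)$, and the real derivatives $D_z^lN$ are bounded for each $l\ge1$.

We call a measurable family $T(\zeta)$, $\zeta\in\Gamma$, of $\ER$-linear maps of $\EC^n$ \emph{admissible} if, for all $\xi\ne0$,
\begin{gather}
|T\xi|\le C_0|\xi|,\qquad \Ree(\xi\cdot T\xi)\ge c_0|\xi|^2,\label{eq:coercive}\\
|\arg(\xi\cdot T\xi)|\le\theta_j\quad\text{on }\Pi^{-1}(\gamma_j).\label{eq:sector}
\end{gather}
For $T=D_zN$, the number $\xi\cdot T\xi$ is exactly \eqref{eq:form}. So we can fix $0<c_0\le1\le C_0$ such that $D_zN(\zeta,z)$ satisfies these conditions for all $\zeta,z$. Complex conjugation is admissible too, and the conditions are convex in $T$. Integrating $D_zN$ along segments, we find for any measurable $b_1,b_2:\Gamma\to\EC^n$ that
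\begin{equation}\label{eq:meanvalue}
N(\cdot,b_1)-N(\cdot,b_2)=T(b_1-b_2)\quad\text{for some admissible }T.
\end{equation}
Taylor's formula also gives
\begin{equation}\label{eq:taylor}
\mu(\zeta)|b|^2\le u(\zeta,z+b)-u(\zeta,z)-2\Ree\big(N(\zeta,z)\cdot b\big)\le C_0|b|^2 .
\end{equation}

\subsection{A Formula for the Solution}\label{sec:formula}

A \emph{leaf} is a pair $(f,g)\in H^2\times H^2$ satisfying
\begin{equation}\label{eq:leaf}
g(\zeta)=N(\zeta,f(\zeta))\qquad\text{for almost every }\zeta\in\Gamma .
\end{equation}
For two leaves, \eqref{eq:meanvalue} and \eqref{eq:coercive} give
\begin{equation}\label{eq:twoleaves}
\Ree\big((\tilde f-f)\cdot(\tilde g-g)\big)(\zeta)\ge c_0P[|\tilde f-f|^2](\zeta)\ge\frac{c_0}{2}(1-|\zeta|)\,\|\tilde f-f\|_{L^2}^2,\qquad\zeta\in\ED .
\end{equation}
So, given $(\zeta,w)\in\ED\times\EC^n$, at most one leaf has $f(\zeta)=w$. To find one, consider
\[
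\widehat U(\zeta,w)=\inf\big\{P[u(\cdot,f)](\zeta)\ \big|\ f\in H^2,\ f(\zeta)=w\big\}.
\]
By \eqref{eq:taylor}, the functional is continuous, convex and coercive on $H^2$, so a minimizer exists. After an automorphism of $\ED$, we may take $\zeta=0$. The Euler--Lagrange equation and \eqref{eq:annihilator} then say that $N(\cdot,f)\in H^2$. Thus the minimizer gives a leaf.

To a leaf we attach the harmonic function $v=P[u(\cdot,f)]$ and the pluriharmonic function
\[
\ell(\zeta,w)=v(\zeta)+2\Ree\big(g(\zeta)\cdot(w-f(\zeta))\big).
\]
We claim that
\begin{equation}\label{eq:sandwich}
\widehat\mu(\zeta)|w-f(\zeta)|^2\le\widehat U(\zeta,w)-\ell(\zeta,w)\le C_0|w-f(\zeta)|^2\qquad\text{on }\ED\times\EC^n .
\end{equation}
For a competitor $\tilde f$, apply \eqref{eq:taylor} with $z=f$ and $b=\tilde f-f$, and take Poisson integrals. The linear term is reproduced, since $g\cdot b$ is of class $H^1$. The upper bound follows by choosing $b$ constant. For the lower bound, write $\widehat\mu=|o|^2$ with $o$ bounded and holomorphic on $\ED$. Then $P[\mu|b|^2]=P[|ob|^2]\ge\widehat\mu|b|^2$.

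Every point lies on a leaf. So \eqref{eq:sandwich} shows that $\widehat U$ is continuous and is the supremum of the functions $\ell$. Hence $\widehat U$ is plurisubharmonic.

Next we show that $\widehat U=U$. For $f\in H^2$, the function $U(\zeta,f(\zeta))$ is subharmonic and is bounded in absolute value by $C(1+|f|^2)$. Its radial limits are $u(\cdot,f)$ almost everywhere. By dominated convergence it is at most $P[u(\cdot,f)]$, so $U\le\widehat U$.

For the converse, note that $\widehat U-Q$ is invariant under the deck transformations of $\Pi$, by conformal invariance of the definition. It is also $\MG$-invariant. Indeed, for $\gamma\in\MG$,
\[
Q(\zeta,\gamma z)-Q(\zeta,z)=\Ree\big(b_0(\zeta)+b_1(\zeta)\cdot z\big)
\]
with $b_0,b_1$ bounded and holomorphic, and along any $f\in H^2$ this expression is reproduced by the Poisson integral. Therefore $\widehat U-Q$ descends to an $\Omega_0$-plurisubharmonic function on $\MR\times V$. Constant competitors show that it is at most the harmonic extension of $F$ in the variable $\tau$. So its upper limits at the boundary do not exceed $F$, and the maximality of $\Phi$ gives $\widehat U\le U$.

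Finally, \eqref{eq:sandwich} shows that $U$ and $\ell$ agree to first order along the leaf. It also shows that $U(\zeta,w)-\widehat\mu(\zeta)|w|^2$, as a function of $w$, has an affine support at every point, and so is convex. We have proved the following.

\begin{proposition}[Representation by Leaves]\label{prop:formula}
Exactly one leaf passes through each point of $\ED\times\EC^n$, and $U=\widehat U$. The function $U$ is differentiable on $\ED\times\EC^n$, and at the point $(\zeta,f(\zeta))$ of a leaf,
\begin{equation}\label{eq:gradient}
U=v,\qquad (U_{z^1},\dots,U_{z^n})=g,\qquad U_\zeta=v_\zeta-g\cdot f_\zeta .
\end{equation}
Moreover, Theorem \ref{thm:product}(a) holds.
\end{proposition}

We denote by $(f^z,g^z)$ the leaf with $f^z(0)=z$, and by $v^z$ its harmonic function. By uniqueness,
\begin{equation}\label{eq:periodic}
\psi^z=(f^z-z,\ g^z-\overline z-Sz)
\end{equation}
is $\Lambda$-periodic in $z$. Comparing the minimizer with the constant competitor, for $z$ in a fundamental domain, shows that $\psi^z$ is bounded in $H^2\times H^2$ uniformly in $z$.

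\section{Apriori Estimates}\label{sec:apriori}

Differences and derivatives of leaves solve a linear problem.

\begin{problem}[Linearized Problem]\label{prob:linear}
Given $T$, a function $h$ on $\Gamma$ and $a\in\EC^n$, find holomorphic $\xi,\eta:\ED\to\EC^n$ with
\[
\eta=T\xi+h\ \text{ almost everywhere on }\Gamma,\qquad \xi(0)=a .
\]
\end{problem}

To each space $X$ of boundary functions used below, we attach a space $\MO X$ of holomorphic functions, starting with $\MO L^p=H^p$. We say that Problem \ref{prob:linear} is \emph{well posed in $X$} if, for all $h\in X$ and $a\in\EC^n$, it has a unique solution with $\xi,\eta\in\MO X$, and
\begin{equation}\label{eq:wellposed}
\|\xi\|_X+\|\eta\|_X\le C(\|h\|_X+|a|).
\end{equation}
We treat $L^p$ spaces in section \ref{sec:Lp} and weighted spaces on the strip in section \ref{sec:weighted}. In section \ref{sec:boundary}, we prove that the leaves are smooth up to $\Gamma$.

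\subsection{$L^p$ Estimates}\label{sec:Lp}

Replacing $\xi$ by $\xi-a$ and $h$ by $h+Ta$, we may assume $a=0$.

Suppose first that $T$ satisfies only \eqref{eq:coercive}. The real bilinear form $\Ree\int\phi\cdot T\xi\,d\sigma$ is bounded and coercive on $H^2_0$. By the Lax--Milgram lemma and \eqref{eq:annihilator}, the problem is well posed in $L^2$.

Now let $T$ be admissible. Put $\theta=\max_j\theta_j$, and assume
\begin{equation}\label{eq:prange}
1<p<\infty,\qquad \theta\max\Big\{p,\frac p{p-1}\Big\}<\pi .
\end{equation}
Let $\xi\in H^p_0$ and $\eta\in H^p$, and put $h=\eta-T\xi$. Take the superharmonic function $G$ of Lemma \ref{lem:G}, which is homogeneous of degree $p/2$. Then $G(\xi\cdot\eta)$ is superharmonic on $\ED$ and vanishes at $0$, so its means over circles centered at $0$ are non-positive. The radial maximal functions allow us to pass to the unit circle by dominated convergence. There $\xi\cdot\eta=\xi\cdot T\xi+\xi\cdot h$, so \eqref{eq:coercive}, \eqref{eq:sector} and \eqref{eq:G} give
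\[
0\ge\int G(\xi\cdot\eta)\,d\sigma\ge c\int|\xi|^p\,d\sigma-C\int|\xi|^{p/2}|h|^{p/2}\,d\sigma .
\]
The Cauchy--Schwarz inequality yields \eqref{eq:wellposed} for $X=L^p$.

This estimate is uniform along the segment of admissible families joining complex conjugation to $T$. For complex conjugation, the map $(\xi,\eta)\mapsto\eta-\overline\xi$ is an isomorphism from $H^p_0\times H^p$ to $L^p$. By the method of continuity, so is $(\xi,\eta)\mapsto\eta-T\xi$. We record the result.

\begin{proposition}[$L^p$ Estimate]\label{prop:Lp}
Problem \ref{prob:linear} is well posed in $L^2$ whenever \eqref{eq:coercive} holds. For admissible $T$, it is well posed in $L^p$ whenever \eqref{eq:prange} holds. The constants do not depend on $T$.
\end{proposition}

\subsection{Weighted Estimates on the Strip}\label{sec:weighted}

Let $m=1$ and $\lambda=(\theta_0+\theta_1)/2$. We identify $\ED\cup\Gamma$ conformally with $\MS$, so that the line $t=j$ covers $\gamma_j$. We may choose $\Pi$ so that $\zeta=0$ corresponds to $1/2\in\MS$. The deck group is generated by a translation in $s$, and $d\sigma=ds/(2\cosh\pi s)$ on each boundary line. Define spaces $L_\beta$ and $W_\beta$ by
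\[
\|h\|_{L_\beta}^2=\sum_{j=0,1}\int_\ER|h(j+\iu s)|^2e^{-2\beta|s|}\,ds,\qquad
\|h\|_{W_\beta}=\|h\|_{L_\beta}+\|\partial_sh\|_{L_\beta}.
\]
The Sobolev inequality on unit intervals gives
\begin{equation}\label{eq:pointwise}
|h(j+\iu s)|\le C\|h\|_{W_\beta}\,e^{\beta|s|}.
\end{equation}

We absorb the weight into a holomorphic function on $\MS$:
\[
E(\tau)=\big(\cos(\tau-t_\ast)\big)^{\pi/2-\beta},\qquad t_\ast=\frac{\pi/2-\theta_0}{\pi-2\lambda}\in(0,1).
\]
On $\MS$, the function $\cos(\tau-t_\ast)$ has positive real part, and its modulus is comparable to $e^{|s|}$. Its argument is $-\arctan(\tan(t-t_\ast)\tanh s)$, which has absolute value at most $|t-t_\ast|$. Hence $\|Eh\|_{L^2(\sigma)}$ is comparable to $\|h\|_{L_\beta}$, and
\begin{equation}\label{eq:argE}
|\arg E^2|\le\frac{|\pi-2\beta|}{\pi-2\lambda}\Big(\frac\pi2-\theta_j\Big)\qquad\text{on the line }t=j .
\end{equation}
Put $\MO L_\beta=E^{-1}H^2$ and $\MO W_\beta=W_\beta\cap\MO L_\beta$. The spaces $\MO L_\beta$ increase with $\beta$ and are invariant under translations in $s$. Also, $\MO L_{\pi/2}=H^2$.

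Suppose that $\lambda<\beta<\pi-\lambda$ and that $T$ is admissible. In terms of $\tilde\xi=E\xi$ and $\tilde\eta=E\eta$, the boundary condition reads
\[
\tilde\eta=\tilde T\tilde\xi+Eh,\qquad\text{where }\ \tilde Tb=E\,T(E^{-1}b).
\]
We have $|\tilde Tb|\le C_0|b|$. The number $\tilde\xi\cdot\tilde T\tilde\xi=E^2\,\xi\cdot T\xi$ has modulus at least $c_0|\tilde\xi|^2$. Since $|\pi-2\beta|<\pi-2\lambda$, inequalities \eqref{eq:sector} and \eqref{eq:argE} bound the absolute value of its argument by a constant less than $\pi/2$. So $\tilde T$ satisfies \eqref{eq:coercive} with a smaller $c_0$. By the $L^2$ case, Problem \ref{prob:linear} is well posed in $L_\beta$.

Suppose, in addition, that $T$ is Lipschitz in $s$ and that $h\in W_\beta$. Write $\delta_\epsilon\xi(s)=\xi(s+\epsilon)-\xi(s)$ for $|\epsilon|\le1$. Then
\[
\delta_\epsilon\eta=T(s+\epsilon)\,\delta_\epsilon\xi+(\delta_\epsilon T)\xi+\delta_\epsilon h .
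\]
By Cauchy's estimate, $|\delta_\epsilon\xi|\le C|\epsilon|\,\|\xi\|_{L_\beta}$ at the base point. The estimate in $L_\beta$ therefore gives
\[
\|\delta_\epsilon\xi\|_{L_\beta}+\|\delta_\epsilon\eta\|_{L_\beta}\le C|\epsilon|\,(\|h\|_{W_\beta}+|a|),
\]
so the problem is well posed in $W_\beta$.

When $m=0$, we write $\zeta=e^{\iu s}$ on the circle and put $\MO W^{1,2}=W^{1,2}(\partial\ED)\cap H^2$. The last argument applies again, with rotations in place of translations and $L^2$ in place of $L_\beta$. This gives the following.

\begin{proposition}[Weighted and First Order Estimates]\label{prop:weighted}
Let $T$ be admissible. If $m=1$ and $\lambda<\beta<\pi-\lambda$, then Problem \ref{prob:linear} is well posed in $L_\beta$, uniformly in $T$.

If $T$ is also Lipschitz in $s$, then the problem is well posed in $W_\beta$ for the same $\beta$ when $m=1$, and in $W^{1,2}(\partial\ED)$ when $m=0$. Here the constants depend on $T$ only through its Lipschitz constant.
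\end{proposition}

\subsection{Boundary Estimates for the Leaves}\label{sec:boundary}

Let $m$ be arbitrary, and let $(f,g)=(f^z,g^z)$ with $z$ in a bounded fundamental domain of $\Lambda$. We work on arcs $I'\Subset I\Subset\Gamma$, with the angular parameter $s$. We show by induction that $f\in W^{k,2}_{\rm loc}(\Gamma)$ for all $k$. All bounds will be independent of $z$.

By \eqref{eq:leaf} and \eqref{eq:meanvalue}, we have $\delta_\epsilon g=T\delta_\epsilon f+h$ on $I$, where $T$ satisfies \eqref{eq:coercive} and $\|h\|_{L^2(I)}\le C|\epsilon|$. The norms of $\delta_\epsilon f$ and $\delta_\epsilon g$ in $W^{-1,2}(\partial\ED)$ are $O(|\epsilon|)$. So Lemma \ref{lem:local} gives $f\in W^{1,2}_{\rm loc}$.

Suppose that $f\in W^{k,2}_{\rm loc}$ for some $k\ge1$. Differentiating \eqref{eq:leaf} gives
\[
\partial_s^kg=T\,\partial_s^kf+R_k,\qquad T=D_zN(\cdot,f),
\]
where $R_k$ is a smooth function of $s,f,\dots,\partial_s^{k-1}f$. Thus $T,R_k\in W^{1,2}_{\rm loc}$. Apply $\delta_\epsilon$ and use Lemma \ref{lem:local} with $M=k+1$. We get
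\begin{equation}\label{eq:bootstrap}
\|\delta_\epsilon\partial_s^kf\|_{L^2(I')}\le C|\epsilon|+C\|(\delta_\epsilon T)\,\partial_s^kf\|_{L^2(I)}.
\end{equation}
We use this inequality twice. Since $T\in C^{1/2}_{\rm loc}$, the right side is $O(|\epsilon|^{1/2})$. Hence $\partial_s^kf\in W^{1/3,2}_{\rm loc}\subset L^4_{\rm loc}$, and so $\partial_sT\in L^4_{\rm loc}$. H\"older's inequality now shows that the right side of \eqref{eq:bootstrap} is $O(|\epsilon|)$. Therefore $f\in W^{k+1,2}_{\rm loc}$.

So $f$ and $g$ are smooth on $\Gamma$. Being Poisson integrals, they are smooth on $\ED\cup\Gamma$, with corresponding local bounds. Periodicity of \eqref{eq:periodic} removes the restriction on $z$. When $m=1$, deck translations carry leaves to leaves, so a bound for the derivatives of all leaves over one period is a bound on the whole strip. We conclude as follows.

\begin{proposition}[Uniform Smoothness of the Leaves]\label{prop:boundary}
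For every compact $K\subset\ED\cup\Gamma$ and every $l$, the norm $\|\psi^z\|_{C^l(K)}$ is bounded independently of $z$. If $m\le1$ and $s$ is the parameter of section \ref{sec:weighted}, then $|\partial_sf^z|\le C$ on all of $\Gamma$.
\end{proposition}

\section{Dependence of the Leaves on the Base Point}\label{sec:dependence}

In section \ref{sec:expansion}, we approximate $(f^{z+a},g^{z+a})$ by a polynomial in $a$, in a weak norm. In section \ref{sec:interpolation}, we turn this into H\"older estimates. Throughout, we fix a non-integer $r\in(2,r_\ast)$ and put $\rho=r-1$ and $k=\lfloor\rho\rfloor\ge1$. Constants are independent of $z$ and $a$.

\subsection{A Taylor Expansion}\label{sec:expansion}

Write $(f,g)=(f^z,g^z)$, and let $N_l=\frac1{l!}D^l_zN(\cdot,f)$. These are bounded families of $\ER$-multilinear maps. When $m\le1$, they are also uniformly Lipschitz in $s$, by Proposition \ref{prop:boundary}. Choose spaces $X_1,\dots,X_k$ and $Y$ as follows:
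\[
\begin{array}{lll}
m=0:&X_j=W^{1,2}(\partial\ED),&Y=L^2;\\[2pt]
m=1:&X_j=W_{j\pi/r},&Y=L_\beta,\ \text{ with }\pi-\pi/r<\beta<\pi-\lambda;\\[2pt]
m\ge2:&X_j=L^{r/j},&Y=L^{r/\rho}.
\end{array}
\]
They have four properties.
\begin{itemize}
\item[(i)] Problem \ref{prob:linear} is well posed in each $X_j$ for $T=N_1$, and in $Y$ for every admissible $T$.

This follows from Propositions \ref{prop:Lp} and \ref{prop:weighted}, and it is where $r<r_\ast$ is used. When $m=1$, we have $\lambda<\pi/r\le j\pi/r<\pi-\pi/r<\pi-\lambda$. When $m\ge2$, all the exponents lie between $r$ and its conjugate exponent $r/\rho$.

\item[(ii)] If $j=j_1+\dots+j_l\le k$, then $N_l$ maps $X_{j_1}\times\dots\times X_{j_l}$ boundedly to $X_j$.

This is H\"older's inequality when $m\ge2$. Otherwise it follows from the Leibniz rule, together with \eqref{eq:pointwise} or the inclusion $W^{1,2}\subset L^\infty$.

\item[(iii)] We have $\big\||h|^{\rho/j}\big\|_Y\le C\|h\|_{X_j}^{\rho/j}$.

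For $m=1$, use \eqref{eq:pointwise} and $\rho\pi/r<\beta$. The other cases are immediate.

\item[(iv)] The space $\MO Y$ contains $H^2$ and all the $\MO X_j$. On $\MO Y$, the norm of $Y$ controls the $L^1$ norm, with respect to area, on each compact subset of $\ED\cup\Gamma$.

For the inclusion of $H^2$, note that $\beta>\pi/2$ and $r/\rho<2$.
\end{itemize}

Given $a\in\EC^n$, define $\xi_j,\eta_j\in\MO X_j$ successively, for $j=1,\dots,k$, by
\begin{equation}\label{eq:recursion}
\eta_j=N_1\xi_j+\sum_{l=2}^j\ \sum_{j_1+\dots+j_l=j}N_l(\xi_{j_1},\dots,\xi_{j_l}),\qquad
\xi_j(0)=\begin{cases}a,&j=1,\\0,&j>1.\end{cases}
\end{equation}
This is possible by (i) and (ii). The solution operator is $\ER$-linear. So $\xi_j$ and $\eta_j$ are homogeneous polynomials of degree $j$ in $a\in\ER^{2n}$, and $\|\xi_j\|_{X_j}\le C|a|^j$.

Put $\Xi=\sum_j\xi_j$. On $\Gamma$, consider the error
\[
\ME=N(\cdot,f+\Xi)-g-\sum_j\eta_j .
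\]
At a given point, let $x=\max_j|\xi_j|^{1/j}$. By \eqref{eq:recursion}, $|\eta_j|\le Cx^j$.

If $x\le1$, we expand $N(\cdot,f+\Xi)$ to order $k$. The terms $N_l(\xi_{j_1},\dots,\xi_{j_l})$ with $j_1+\dots+j_l\le k$ add up to $\sum_j\eta_j$. The other terms and the remainder are $O(x^{k+1})$. So $|\ME|\le Cx^{k+1}$. If $x\ge1$, we use only that $N$ is Lipschitz in $z$, and get $|\ME|\le Cx^k$.

Since $k<\rho<k+1$, in both cases $|\ME|\le Cx^\rho\le C\sum_j|\xi_j|^{\rho/j}$. By (iii),
\[
\|\ME\|_Y\le C|a|^\rho .
\]

Now we compare with the true leaf. The functions
\[
\xi=f^{z+a}-f-\Xi,\qquad \eta=g^{z+a}-g-\sum_j\eta_j
\]
belong to $\MO Y$ by (iv), and $\xi(0)=0$. By \eqref{eq:meanvalue},
\[
\eta=N(\cdot,f^{z+a})-N(\cdot,f+\Xi)+\ME=T\xi+\ME
\]
for an admissible $T$. So (i) gives
\begin{equation}\label{eq:expansion}
\Big\|f^{z+a}-f^z-\sum_{j=1}^k\xi_j\Big\|_Y+\Big\|g^{z+a}-g^z-\sum_{j=1}^k\eta_j\Big\|_Y\le C|a|^\rho .
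\end{equation}

\subsection{H\"older Estimates by Interpolation}\label{sec:interpolation}

Let $K\subset\ED\cup\Gamma$ be the intersection of $\overline\ED$ with a small closed disc centered at a point of $\ED\cup\Gamma$. Write $\Delta_a\psi^z=\psi^{z+a}-\psi^z$. The operator $\Delta_a^{k+1}$ annihilates polynomials of degree at most $k$. So \eqref{eq:expansion}, used at $a,2a,\dots,(k+1)a$, and (iv) give
\[
\|\Delta_a^{k+1}\psi^z\|_{L^1(K)}\le C|a|^\rho .
\]
By Proposition \ref{prop:boundary}, the same function is bounded in every $C^M(K)$. We apply the Gagliardo--Nirenberg inequality
\[
\|\phi\|_{C^l(K)}\le C\|\phi\|_{L^1(K)}^{1-\varepsilon}\|\phi\|_{C^M(K)}^{\varepsilon},\qquad\varepsilon=\frac{l+2}{M+2},
\]
with $M$ large. For every $l$ and every $\rho'\in(k,\rho)$, we obtain
\begin{equation}\label{eq:difference}
\|\Delta_a^{k+1}\psi^z\|_{C^l(K)}\le C|a|^{\rho'} .
\end{equation}
Also, $\|\Delta_a\psi^z\|_{L^2(\sigma)}\le C|a|$ by \eqref{eq:meanvalue} and Proposition \ref{prop:Lp}. So the same interpolation shows that $z\mapsto\psi^z$ is continuous into $C^l(K)$.

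A bounded continuous function on a Euclidean space whose differences of order $k+1$ are $O(|a|^{\rho'})$, with $k<\rho'<k+1$, belongs to $C^{\rho'}$, and its norm is controlled by these bounds \cite[\S2.5.7 and \S2.5.12]{Triebel}. Thus, by \eqref{eq:difference}, each $\zeta$-derivative of $\psi^z(\zeta)$ is bounded in $C^{\rho'}$ as a function of $z$, uniformly for $\zeta\in K$. By Taylor's formula on the convex set $K$, the map $\zeta\mapsto(z\mapsto\psi^z(\zeta))$ is smooth into $C^{\rho'}$. Since $r$ and $\rho'$ were arbitrary, we arrive at the following.

\begin{proposition}[Regularity of the Family of Leaves]\label{prop:family}
For every non-integer $\rho\in(1,r_\ast-1)$, the functions $z\mapsto f^z(\zeta)$ and $z\mapsto g^z(\zeta)$ belong to $C^\rho_{\rm loc}(\EC^n)$. As elements of this space, they depend smoothly on $\zeta\in\ED\cup\Gamma$. In particular, they and all their $\zeta$-derivatives are locally $C^\rho$ jointly in $(\zeta,z)$.
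\end{proposition}

\section{Regularity for Homogeneous Monge--Amp\`ere Equations}\label{sec:regularity}

In this section, we prove Theorem \ref{thm:product}(b). Fix a non-integer $\rho\in(1,r_\ast-1)$, and define
\[
\Psi(\zeta,z)=(\zeta,f^z(\zeta))\qquad\text{on }(\ED\cup\Gamma)\times\EC^n .
\]
We first show that this $C^\rho$ map is a diffeomorphism.

For $a\ne0$, let $\xi$ and $\eta$ be the derivatives of $f^z$ and $g^z$ with respect to $z$, in the real direction $a$. They are smooth on $\ED\cup\Gamma$, and $\eta=D_zN(\cdot,f^z)\xi$ on $\Gamma$. Apply \eqref{eq:twoleaves} to the leaves with base points $z$ and $z+\epsilon a$. Since $\|f^{z+\epsilon a}-f^z\|_{L^2}\ge|\epsilon a|$, letting $\epsilon\to0$ gives
\begin{equation}\label{eq:hopf}
\Ree(\xi\cdot\eta)(\zeta)\ge\frac{c_0}2(1-|\zeta|)\,|a|^2 .
\end{equation}
So $\xi$ has no zero in $\ED$. If $\xi$ vanished at a point of $\Gamma$, then so would $\eta$. In that case $\xi\cdot\eta$ would be $O((1-|\zeta|)^2)$ along the radius to that point, contradicting \eqref{eq:hopf}.

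Hence $z\mapsto f^z(\zeta)$ is a local diffeomorphism of $\EC^n$ for every $\zeta\in\ED\cup\Gamma$. It is proper, because $f^z(\zeta)-z$ is bounded in $z$. So it is a covering of $\EC^n$, and therefore bijective. By the inverse function theorem, $\Psi^{-1}$ is locally $C^\rho$ up to the boundary.

Next we consider $v^z(\zeta)=U(\zeta,f^z(\zeta))$. By \eqref{eq:gradient},
\[
d_zv^z=2\Ree(g^z\cdot d_zf^z).
\]
The right side is a smooth function of $\zeta\in\ED\cup\Gamma$ with values in $C^{\rho-1}_{\rm loc}(\EC^n)$. Also, $v^0=P[u(\cdot,f^0)]$ is smooth on $\ED\cup\Gamma$. Integrating in $z$, we find that $v^z(\zeta)$ is smooth in $\zeta$ with values in $C^\rho_{\rm loc}(\EC^n)$.

Now \eqref{eq:gradient} and Proposition \ref{prop:family} show that the first derivatives of $U$, composed with $\Psi$, are locally $C^\rho$ up to the boundary. Composing with $\Psi^{-1}$, we get $U\in C^{\rho+1}_{\rm loc}((\ED\cup\Gamma)\times\EC^n)$. Thus $\Phi\in C^{\rho+1}(\overline\MR\times V)$, and Theorem \ref{thm:product} is proved.

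Theorem \ref{thm:geodesic} is the case described in Remark \ref{rem:annulus}, where $m=1$ and $\widehat\mu=\mu_0^{1-t}\mu_1^t$.

\section{Optimality of the Exponent}\label{sec:sharp}

In this section, we prove Theorem \ref{thm:sharp}. As in \cite{LV,HuObstacle}, the obstruction is located at a point where the Hessians of the two endpoints differ in a hyperbolic way. Those papers find constraints on jets at such a point. Here we use Proposition \ref{prop:formula} to exhibit a term of non-integer order.

\subsection{Construction of the Endpoints}

Reversing time if necessary, assume $\theta_1>0$. Choose $\vartheta_j\in(0,\theta_j)$, except that $\vartheta_0=0$ if $\theta_0=0$. We make the choice so that, with $\lambda=(\vartheta_0+\vartheta_1)/2$, the number $\nu=\pi/\lambda$ is not an integer and satisfies $2<\nu<r$. Put
\begin{align*}
q_j(z)&=\frac{|z^1|^2}{\cos\vartheta_j}+(-1)^j\tan\vartheta_j\,\Ree\big(\iu\,(z^1)^2\big)+\sum_{\alpha\ge2}|z^\alpha|^2,\\
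\phi(\tau)&=\big(e^{\iu(\vartheta_0/2-\lambda\tau)},0,\dots,0\big),\qquad\tau\in\MS .
\end{align*}
Then $\phi(j+\iu s)=e^{\lambda s}\phi(j)$. Moreover $\phi\in H^2$, because $|\phi|^2$ has the harmonic majorant $C\Ree(\phi\cdot\phi)$. Direct substitution gives
\begin{equation}\label{eq:model}
\partial q_j(\phi)=\phi,\qquad q_j(\phi)=\Ree(\phi\cdot\phi)\qquad\text{on the line }t=j,
\end{equation}
where $\partial=(\partial_{z^1},\dots,\partial_{z^n})$.

Take a smooth $\chi_0:\ER\to[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Take a smooth radial function $\Theta\ge0$ on $\EC^n$, not identically zero and supported in $\{1\le|z|\le2\}$. For small $\delta>0$ and $0<2\epsilon<e^{-1/\delta}$, put $\chi(z)=\chi_0(\delta\log|z|)$ and
\[
\varphi_0=\chi\,(q_0-|z|^2),\qquad \varphi_1=\chi\,(q_1-|z|^2)-\delta\epsilon^2\,\Theta(z/\epsilon).
\]
These functions are supported in a small ball, which embeds in $V$. We extend them $\MG$-invariantly and put $u_j=\varphi_j+|z|^2$.

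We have $|z||D\chi|+|z|^2|D^2\chi|\le C\delta$. So, in the ball,
\[
D^2u_j=\chi\,D^2q_j+(1-\chi)\,D^2|z|^2+O(\delta),
\]
uniformly in $\epsilon$. For both $q_j$ and $|z|^2$, the number \eqref{eq:form} lies in the convex sector $\{|\arg|\le\vartheta_j\}$ and has real part at least $c|\xi|^2$. We can therefore fix $\delta$ so small that $\varphi_j$ is strictly $(0,\omega_0)$-convex with $\angle_0(\varphi_j)\le\theta_j$. (If $\theta_0=0$, then $\varphi_0=0$.)

The function $u_j-q_j$ vanishes near $0$ and grows at most quadratically. Since $\nu>2$, the number
\[
J=\sum_{j=0,1}\int_0^\infty(u_j-q_j)(y\,\phi(j))\,y^{-\nu-1}\,dy
\]
is finite. The bump $\Theta$ around the origin contributes $-c\,\delta\epsilon^{2-\nu}$ to $J$, with $c>0$. Its $\MG$-translates make non-positive contributions, and the rest of $J$ is independent of $\epsilon$. We fix $\epsilon$ so small that $J<0$.

\subsection{A Term of Order $\nu$}

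Fix $t\in(0,1)$. For small real $x$, let
\[
d(x)=U(t,x\phi(t))-x^2\Ree\big(\phi(t)\cdot\phi(t)\big).
\]
We estimate $d$ from both sides as $x\to0^+$. We write $u$ and $q$ for the functions equal to $u_j$ and $q_j$ over the $j$-th boundary line. On that line, the harmonic measure of the point $t$ has density
\[
\frac{\sin\pi t}{2(\cosh\pi s-(-1)^j\cos\pi t)} .
\]
This is at most $C_te^{-\pi s}$ for all $s$, and it is asymptotic to $e^{-\pi s}\sin\pi t$ as $s\to+\infty$.

For the upper bound, we use the competitor $x\phi$ in Proposition \ref{prop:formula}. By \eqref{eq:model},
\[
d(x)\le P[(u-q)(x\phi)](t).
\]
Substitute $y=xe^{\lambda s}$, so that $e^{-\pi s}ds=\lambda^{-1}x^\nu y^{-\nu-1}dy$. Dominated convergence gives
\begin{equation}\label{eq:limit}
\lim_{x\to0^+}x^{-\nu}P[(u-q)(x\phi)](t)=\frac{\sin\pi t}{\lambda}\,J<0 .
\end{equation}

For the lower bound, write an arbitrary competitor as $x\phi+b$, with $b\in H^2$ and $b(t)=0$. Let $\mu>0$ be a common modulus of convexity for $\varphi_0$ and $\varphi_1$. By \eqref{eq:taylor} and \eqref{eq:model}, completing the square gives
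\[
u(x\phi+b)\ge u(x\phi)+2x\Ree(\phi\cdot b)-\mu^{-1}\big|\partial(u-q)(x\phi)\big|^2 .
\]
The Poisson integral of the middle term vanishes at $t$. The function $|\partial(u_j-q_j)|^2$ vanishes near $0$ and grows at most quadratically. So, by the same substitution, the Poisson integral of the last term is $O(x^\nu)$. Together with \eqref{eq:limit}, this gives constants $c,C>0$ with
\begin{equation}\label{eq:twosided}
-Cx^\nu\le d(x)\le-c\,x^\nu\qquad\text{for small }x>0 .
\end{equation}

Suppose that $\varphi_t\in C^r(V)$. Then $d$ is $C^{r'}$ near $0$ for some $r'$ with $\nu<r'<\lfloor\nu\rfloor+1$. Since $|d(x)|\le Cx^\nu$ and $\nu$ is not an integer, the Taylor polynomial of $d$ of degree $\lfloor\nu\rfloor$ vanishes. Hence $d(x)=O(x^{r'})$, which contradicts \eqref{eq:twosided}. This proves Theorem \ref{thm:sharp}.

\appendix
\section{Auxiliary Lemmas}

\subsection{A Superharmonic Function}

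Functions of the following kind were used by Pichorides \cite{Pichorides} to find the best constant in the conjugate function theorem.

\begin{lemma}\label{lem:G}
Let $\theta\in[0,\pi/2)$ and let $p$ satisfy \eqref{eq:prange}. There are a continuous superharmonic function $G$ on $\EC$, positively homogeneous of degree $p/2$, and constants $c,C>0$, such that
\begin{equation}\label{eq:G}
G(w_0+w_1)\ge c|w_0|^{p/2}-C|w_1|^{p/2}
\end{equation}
for all $w_1\in\EC$ and all $w_0$ in the closed sector $\{|\arg|\le\theta\}$.
\end{lemma}

\begin{proof}
Put $\kappa=p/2$, and write $w=\varrho e^{\iu y}$ with $|y|\le\pi$.

If $p\ge2$, let $G=\varrho^\kappa\cos(\min\{\kappa|y|,\pi\})$. This function is $C^1$. It is harmonic where $\kappa|y|<\pi$, and elsewhere it equals the superharmonic function $-\varrho^\kappa$. So it is superharmonic. It is positive for $\varrho>0$ and $|y|<\pi/p$.

If $p<2$, let $G=-\varrho^\kappa\cos(\kappa(\pi-|y|))$. This function is harmonic off $[0,\infty)$. Near the positive real axis, it is the minimum of the two harmonic functions $-\varrho^\kappa\cos(\kappa(\pi\pm y))$. Its mean over a circle centered at $0$ is $-\varrho^\kappa\sin(\kappa\pi)/(\kappa\pi)<0$. So it is superharmonic. It is positive for $\varrho>0$ and $|y|<\pi(p-1)/p$.

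In both cases, \eqref{eq:prange} shows that $G$ is positive on the arc $\{\varrho=1,\ |y|\le\theta\}$. By continuity and homogeneity, there are $c,\varepsilon>0$ such that $G(w_0+w_1)\ge c|w_0|^\kappa$ when $|w_1|\le\varepsilon|w_0|$. When $|w_1|>\varepsilon|w_0|$, both $|G(w_0+w_1)|$ and $|w_0|^\kappa$ are $O(|w_1|^\kappa)$. This proves \eqref{eq:G}.
\end{proof}

\subsection{A Local Estimate}

\begin{lemma}\label{lem:local}
Let $I'\Subset I$ be open arcs of $\partial\ED$, and let $M\ge0$. Suppose that $\xi,\eta\in W^{-M,2}(\partial\ED)$ have no negative Fourier modes and are square integrable on $I$. If $\eta=T\xi+h$ on $I$, where $T$ satisfies \eqref{eq:coercive}, then
\[
\|\xi\|_{L^2(I')}\le C\big(\|h\|_{L^2(I)}+\|\xi\|_{W^{-M,2}}+\|\eta\|_{W^{-M,2}}\big),
\]
with $C$ depending only on $I,I',M,c_0$.
\end{lemma}

\begin{proof}
Take a real $\chi\in C_c^\infty(I)$ equal to $1$ on $I'$. We have
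\[
\int\chi^2\,\xi\cdot\eta\,d\sigma=\sum_{i,l\ge0}\widehat{\chi^2}(-i-l)\ \widehat\xi(i)\cdot\widehat\eta(l).
\]
This is clear for smooth $\xi,\eta$, and it follows in general by mollification in the angle. Because $i,l\ge0$,
\[
\big|\widehat{\chi^2}(-i-l)\big|\le C(1+i)^{-M-1}(1+l)^{-M-1}.
\]
So the sum converges absolutely and is at most $C\|\xi\|_{W^{-M,2}}\|\eta\|_{W^{-M,2}}$ in modulus. On the other hand, by \eqref{eq:coercive},
\[
c_0\|\chi\xi\|_{L^2}^2\le\Ree\int\chi^2\,\xi\cdot\eta\,d\sigma+\|\chi\xi\|_{L^2}\|\chi h\|_{L^2}.
\]
The lemma follows from these two estimates.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCKR} B.~Berndtsson, D.~Cordero-Erausquin, B.~Klartag, Y.~A.~Rubinstein, \emph{Complex interpolation of $\ER$-norms, duality and foliations}, J. Eur. Math. Soc. 22 (2020), 477--505.
\bibitem{BS} A.~B\"ottcher, B.~Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed., Springer, 2006.
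\bibitem{Chen} X.~X.~Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000), 189--234.
\bibitem{CFH} X.~X.~Chen, M.~Feldman, J.~Hu, \emph{Geodesic convexity of small neighborhood in the space of K\"ahler potentials}, arXiv:1805.02373.
\bibitem{CTW} J.~Chu, V.~Tosatti, B.~Weinkove, \emph{On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE 3 (2017), Paper 15.
\bibitem{DL} T.~Darvas, L.~Lempert, \emph{Weak geodesics in the space of K\"ahler metrics}, Math. Res. Lett. 19 (2012), 1127--1135.
\bibitem{DonSym} S.~K.~Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 13--33.
\bibitem{DonDisc} S.~K.~Donaldson, \emph{Holomorphic discs and the complex Monge--Amp\`ere equation}, J. Symplectic Geom. 1 (2002), 171--196.
\bibitem{Duren} P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.
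\bibitem{Fisher} S.~D.~Fisher, \emph{Function Theory on Planar Domains}, Wiley, 1983.
\bibitem{HPS} M.~Hirsch, C.~Pugh, M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{HuObstacle} J.~Hu, \emph{An obstacle for higher regularity of geodesics in the space of K\"ahler potentials}, arXiv:1808.03498.
\bibitem{HuLower} J.~Hu, \emph{A metric lower bound estimate for geodesics in the space of K\"ahler potentials}, arXiv:2208.13651.
\bibitem{HuConvex} J.~Hu, \emph{The preservation of convexity by geodesics in the space of K\"ahler potentials on complex affine manifolds}, arXiv:2211.12678.
\bibitem{Lempert} L.~Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.
\bibitem{LV} L.~Lempert, L.~Vivas, \emph{Geodesics in the space of K\"ahler metrics}, Duke Math. J. 162 (2013), 1369--1381.
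\bibitem{Mabuchi} T.~Mabuchi, \emph{Some symplectic geometry on compact K\"ahler manifolds I}, Osaka J. Math. 24 (1987), 227--252.
\bibitem{Pichorides} S.~K.~Pichorides, \emph{On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov}, Studia Math. 44 (1972), 165--179.
\bibitem{Semmes} S.~Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. 114 (1992), 495--550.
\bibitem{Triebel} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\bibitem{XY} X.~Xiao, Q.~Yao, \emph{Spatial degeneracy along weak geodesics in the space of K\"ahler potentials}, arXiv:2611.00744.
\bibitem{Yao} Q.~Yao, \emph{On the local regularity of homogeneous complex Monge--Amp\`ere equations}, arXiv:2611.00736.
\end{thebibliography}

\end{document}
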